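\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\invdim}{invdim}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\title{The optimal exponent for Euclidean minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO$ be an order of absolute discriminant $\Delta$ in a number field $K$ of degree $n$ which is not a CM field. We prove that the Euclidean minimum of $\cO$ is $O_n(\Delta^{2/3})$ if $K$ has a real place, and $O_n(\Delta^{(2n-2)/(3n-4)})$ otherwise. The first exponent is optimal in every odd degree $n\ge3$, and the second in every even degree $n\ge4$.
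\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n=r+2s$, with $r$ real and $s$ complex places. Let $\cO\subseteq K$ be an order, for instance the ring of integers $\cO_K$, and let $\Delta$ be the absolute value of its discriminant. The {\em Euclidean minimum} of $\cO$ is
\[M(\cO):=\sup_{y\in K}\inf_{v\in\cO}|N_{K/\Q}(y-v)|.\]
For totally real $K$ this is the quantity in Minkowski's conjecture on products of linear forms, and the bound $M(\cO)\ll_n\Delta^{1/2}$ is classical. In the presence of complex places the exponent $1/2$ is too small.

The extreme case is that of {\em CM fields}, the totally complex quadratic extensions of totally real fields. If $F$ is totally real of degree $s$ and $\cO=\cO_F[\sqrt{-t}]$, then the point $\sqrt{-t}/2$ shows that $M(\cO)\ge(t/4)^s\gg_F\Delta$. On the other hand, the exponent $1$ is admissible for all fields. For the remaining fields one has the following problem, which goes back to the work of Davenport and Swinnerton-Dyer in the 1950s.

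\begin{problem}\label{prob}
Find the infimum $\theta_n$ of the numbers $\theta$ such that $M(\cO)\ll_{n,\theta}\Delta^\theta$ for all orders in non-CM fields of degree $n$.
\end{problem}

Davenport \cite{D2} obtained the exponent $n/(2r+2s)$. Swinnerton-Dyer \cite{SD} showed that the right exponent for complex cubic fields is $2/3$. Davenport and Swinnerton-Dyer \cite{DS} then obtained, for every signature, the exponent
\begin{equation}\label{eq:DS}
\max\left\{\frac{n-1}{2(r+s)},\ \frac{r+s}{2r+s}\right\}.
\end{equation}
The exponent $3/4$ for totally complex quartic fields without a real quadratic subfield dates from the same period; see the survey \cite{L}.

Later work has concentrated on explicit constants. Bayer-Fluckiger \cite{B} proved that $M(\cO_K)\le2^{-n}\Delta$. Bayer-Fluckiger, Borello, and Jossen \cite{BBJ} adapted the topological method of McMullen \cite{Mc} to mixed signature, and Dubickas, Sha, and Shparlinski \cite{DSS} refined their bound. To our knowledge, \eqref{eq:DS} has remained the best exponent for $n\ge5$. It equals $(n+1)/(n+3)$ for $r=1$ and $1$ for $r=0$, so it leaves open whether $\theta_n\to1$. Our main result is the following.

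\begin{thm}\label{thm:main}
Let $\cO$ be an order in a number field $K$ of degree $n$.
\begin{enumerate}
\item If $K$ has a real place, then $M(\cO)\le2^{n^2}\Delta^{2/3}$.
\item If $K$ is totally complex and not CM, then $M(\cO)\le2^{n^2}\Delta^{\frac{2n-2}{3n-4}}$.
\end{enumerate}
\end{thm}

We have not tried to optimize the constant, which is much larger than that of \cite{B}. The exponents are matched by examples.

\begin{thm}\label{thm:lower}
Let $s\ge1$ and $r+s\ge2$. Infinitely many non-CM fields of signature $(r,s)$ contain an order with
\[M(\cO)\gg_n\Delta^{\frac{n-1}{2n-2-s}}.\]
One may take $\cO=\cO_K$ if $r+s\le4$, and in every signature if the $abc$ conjecture holds.
\end{thm}

Taking $r=1$ and $r=0$ in Theorem \ref{thm:lower}, we obtain the solution of Problem \ref{prob}.

\begin{cor}\label{cor:theta}
We have $\theta_n=\frac23$ for odd $n\ge3$, and $\theta_n=\frac{2n-2}{3n-4}$ for even $n\ge4$.
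\end{cor}

Corollary \ref{cor:theta} is unconditional. If Problem \ref{prob} is restricted to maximal orders, then the upper bounds remain unconditional, but for $n\ge9$ we prove their optimality only under the $abc$ conjecture.

When $r>s$ one can go below $2/3$, since the first term in \eqref{eq:DS} turns out to be unnecessary.

\begin{thm}\label{thm:real}
If $r,s\ge1$, then $M(\cO)\ll_n\Delta^{\frac{r+s}{2r+s}}$.
\end{thm}

This improves \eqref{eq:DS} whenever $(r-1)(s-2)>2$. Together with Theorem \ref{thm:lower}, it shows that the optimal exponent in signature $(r,s)$ is $\frac12+\frac{s}{4r}+O_s(r^{-2})$ as $r\to\infty$. We do not determine its exact value when both $r$ and $s$ are at least $2$.

Theorem \ref{thm:main} rests on the idea by which Solan \cite{So}, extending \cite{Mc}, showed that every diagonal orbit contains a well-rounded lattice. One covers the diagonal group by the regions in which a given subspace belongs to the flag of successive minima, and then applies a covering theorem. For a nonempty convex open set $U\subseteq\R^d$, let $\invdim U$ be the dimension of the group of translations that preserve $U$. Solan calls this the {\em invariance dimension} of $U$.

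\begin{thm}[{Solan \cite[Theorem 1.4]{So}}]\label{thm:topo}
Suppose that a family $\fU$ of open sets covers $\R^d$ and has the following properties.
\begin{enumerate}
\item Each compact set meets $\conv U$ for only finitely many $U\in\fU$.
\item If $l\le d$ distinct members of $\fU$ have a nonempty intersection $V$, then $\invdim\conv V\le d-l$.
\end{enumerate}
Then some point belongs to $d+1$ members of $\fU$.
\end{thm}

In our setting the diagonal group has dimension $r+s-1$, which is too small to make all the minima equal. We use Theorem \ref{thm:topo} to impose $r+s-1$ equalities of our choice. The invariance dimensions are governed by the subfields of $K$, and for the equalities that we need, the only obstruction comes from CM fields. Having found a good diagonal element $a$, we estimate $M(\cO)$ twice, from the lattices $a\cO$ and $a^2\cO$. The first estimate is strong when the shortest vectors of $a\cO$ are long, and the second when they are short.

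\section{Proof of Theorem \ref{thm:main}}

Put $k:=r+s$. For a subfield $E\subseteq K$, let $k_E$ be its number of archimedean places. Let $\Sigma$ be the set of embeddings $K\to\CC$. We identify $K\otimes\CC$ with the algebra $\CC^\Sigma$, and $K\otimes\R$ with
\[K_\R:=\{x\in\CC^\Sigma:x_{\bar\sigma}=\overline{x_\sigma}\text{ for all }\sigma\}\cong\R^r\times\CC^s.\]
For $x\in K_\R$ write $N(x):=\prod_\sigma|x_\sigma|$ and $\|x\|:=\max_\sigma|x_\sigma|$, so that $\|xy\|\le\|x\|\|y\|$. Call $x$ {\em positive} if all its coordinates are positive real numbers. The diagonal group is
\[A:=\{a\in K_\R:a\text{ is positive and }N(a)=1\}.\]
It is the image under the exponential map of the $(k-1)$-dimensional space
\[\fa:=\Big\{x\in\R^\Sigma:x_{\bar\sigma}=x_\sigma\text{ for all }\sigma,\ \sum_\sigma x_\sigma=0\Big\}.\]

Let $\lambda_1(\Lambda)\le\dots\le\lambda_n(\Lambda)$ be the successive minima of a lattice $\Lambda\subseteq K_\R$ with respect to $\|\cdot\|$. Every nonzero $v\in\cO$ has $N(v)\ge1$. In $\R^r\times\CC^s$ the unit ball has volume $2^r\pi^s$, and $\cO$ has covolume $2^{-s}\Delta^{1/2}$. Hence, by Minkowski's second theorem, every $a\in A$ satisfies
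\begin{equation}\label{eq:mink}
\lambda_1(a\cO)\ge1,\qquad\prod_{i=1}^n\lambda_i(a\cO)\le\Delta^{1/2}.
\end{equation}

{\bf Covering boxes.}
For positive $b\in K_\R$ let
\[B(b):=\{x\in K_\R:|x_\sigma|\le b_\sigma\text{ for all }\sigma\}.\]
For a sequence $\mu$ of numbers $0<\mu_1\le\dots\le\mu_n$, define
\[\Psi(\mu):=\prod_{i=s+1}^{k}\mu_i\prod_{i=k+1}^{n}\mu_i^2.\]
This is a monomial of degree $n$. The next lemma attaches an ordering of the coordinates to a flag, as in \cite[Lemma 2.4]{So}, but does so quantitatively. Arguments of this kind go back to Davenport \cite{D1}.

\begin{lem}\label{lem:box}
Let $v_1,\dots,v_n$ be linearly independent vectors of a lattice $\Lambda\subseteq K_\R$, and suppose that $\|v_i\|\le\mu_i$, where $\mu_1\le\dots\le\mu_n$. Then there is a positive $b$ such that
\[\Lambda+B(b)=K_\R,\qquad N(b)\le2^{n^2}\Psi(\mu).\]
If $\|v_1\|$ is attained at a real embedding, then $\Psi(\mu)$ can be replaced by $\Psi(\mu)\mu_1/\mu_{s+1}$.
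\end{lem}
\begin{proof}
Taking real and imaginary parts at the complex places, identify $K_\R$ with $\R^n$. Let $|\cdot|_\infty\le\|\cdot\|$ be the maximum norm of $\R^n$.

We perform Gaussian elimination on $v_1,\dots,v_n$. At step $j$, let $w_j$ be the current $j$-th vector, and let $p(j)$ be a coordinate at which $|w_j|_\infty$ is attained. Subtract from each later vector the real multiple of $w_j$ that makes its coordinate $p(j)$ vanish. Each step at most doubles the maximum norm of a vector. We obtain a permutation $p$ and a basis $w_1,\dots,w_n$ such that
\[w_j-v_j\in\R w_1+\dots+\R w_{j-1},\qquad|w_j|_\infty\le2^{j-1}\mu_j,\]
and $w_j$ vanishes at the coordinates $p(1),\dots,p(j-1)$.

By subtracting integer multiples of $v_n,v_{n-1},\dots,v_1$, in this order, any point of $K_\R$ can be brought to the form $\sum_j\alpha_jw_j$ with $|\alpha_j|\le\frac12$. The absolute value of the coordinate $p(i)$ of this sum is at most
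\[\frac12\sum_{j\le i}2^{j-1}\mu_j\le2^{i-1}\mu_i.\]
We may therefore take $b_\sigma=2^n\mu_i$ at a real place with coordinate $p(i)$, and $b_\sigma=2^n\mu_j$ at a complex place with coordinates $p(i),p(j)$, where $i<j$.

Now $N(b)=2^{n^2}\prod_i\mu_i^{m_i}$, where $s$ of the exponents $m_i$ equal $0$, $r$ equal $1$, and $s$ equal $2$. This product is largest when the exponents are in increasing order, and it then equals $\Psi(\mu)$. Under the additional hypothesis we can choose $p(1)$ at a real place. Then $m_1=1$, and putting the other exponents in increasing order gives $\Psi(\mu)\mu_1/\mu_{s+1}$.
\end{proof}

Multiplication by $a\in A$ preserves $N$. Thus, if some lattice $a\cO$ with $a\in A$ contains vectors as in Lemma \ref{lem:box}, then
\begin{equation}\label{eq:psi}
M(\cO)\le2^{n^2}\Psi(\mu).
\end{equation}

{\bf Products.}
The following observation is standard. For related uses of multiplication and trace duality in the study of successive minima, see \cite{BSTTTZ}, \cite{FHM}, and \cite{BV}. CM fields form a separate case in \cite{BV} as well.

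\begin{lem}\label{lem:prod}
If $u_1,\dots,u_m\in K$ are linearly independent over $\Q$ and $2m>n$, then the products $u_iu_j$ span $K$ over $\Q$.
\end{lem}
\begin{proof}
Let $W$ be the span of the $u_i$. If the products do not span $K$, then some $z\ne0$ satisfies $\Tr(zu_iu_j)=0$ for all $i,j$. Then $zW$ is orthogonal to $W$ under the trace form, and so $m\le n-m$.
\end{proof}

{\bf Flags.}
The next theorem gives a criterion, in terms of subfields, for making a prescribed set of consecutive minima equal. For totally real fields such equalities follow from McMullen's theorem \cite[Theorem 4.1]{Mc}. In mixed signature, \cite[Theorem 4.3]{BBJ} provides one particular set of equalities.

\begin{thm}\label{thm:gaps}
Let $J\subseteq\{1,\dots,n-1\}$. Suppose that every subfield $E\subseteq K$ satisfies
\begin{equation}\label{eq:cond}
\#\{j\in J:[E:\Q]\text{ divides }j\}\le k-k_E.
\end{equation}
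Then there is $a\in A$ such that $\lambda_j(a\cO)=\lambda_{j+1}(a\cO)$ for all $j\in J$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} using Theorem \ref{thm:gaps}]
Write $M':=2^{-n^2}M(\cO)$. For a subfield $E$ write $e:=[E:\Q]$, and note that $k_E\le\min(e,k)$.

(1) Take $J=\{1,\dots,k-1\}$. If $e\ge k$, then $J$ contains no multiple of $e$. If $e<k$, then these multiples lie in $\{e,\dots,k-1\}$, so there are at most $k-e\le k-k_E$ of them. Thus \eqref{eq:cond} holds, and for some $a\in A$ the minima $\lambda_i$ of $a\cO$ satisfy $\lambda_1=\dots=\lambda_k=:\lambda$. By \eqref{eq:psi} and \eqref{eq:mink},
\begin{equation}\label{eq:first1}
M'\le\lambda^r\big(\Delta^{1/2}\lambda^{-k}\big)^2=\Delta\lambda^{-n}.
\end{equation}
Choose linearly independent $u_1,\dots,u_k\in\cO$ with $\|au_i\|=\lambda$. Since $2k=n+r>n$, Lemma \ref{lem:prod} shows that the vectors $a^2u_iu_j\in a^2\cO$ span $K_\R$. Their norms are at most $\lambda^2$, so \eqref{eq:psi}, applied to $a^2\cO$, gives
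\begin{equation}\label{eq:second1}
M'\le\lambda^{2n}.
\end{equation}
Multiplying \eqref{eq:second1} by the square of \eqref{eq:first1}, we get $(M')^3\le\Delta^2$.

(2) Here $k=s$, and $s\ge2$ because imaginary quadratic fields are CM. Take $J=\{2,\dots,s\}$. Condition \eqref{eq:cond} is clear if $e=1$ or $e>s$. If $1<e<s$, then the multiples of $e$ in $J$ lie in $\{e,\dots,s\}\setminus\{e+1\}$, so there are at most $s-e\le k-k_E$ of them. If $e=s$, there is one multiple. In this case $[K:E]=2$, so $E$ is not totally real, and $k_E\le s-1$. Hence \eqref{eq:cond} holds, and for some $a\in A$ the minima of $a\cO$ satisfy
\[\lambda:=\lambda_1\le\lambda_2=\dots=\lambda_{s+1}=:\rho.\]
By \eqref{eq:psi} and \eqref{eq:mink},
\begin{equation}\label{eq:first2}
M'\le(\lambda_{s+1}\cdots\lambda_n)^2\le\Delta\lambda^{-2}\rho^{-2(s-1)}.
\end{equation}
Choose linearly independent $u_1,\dots,u_{s+1}\in\cO$ with $\|au_i\|=\lambda_i$. The $s+1$ vectors $a^2u_1u_j$ are linearly independent and have norm at most $\lambda\rho$. By Lemma \ref{lem:prod}, they can be completed to a basis of $K_\R$ by $s-1$ vectors $a^2u_iu_j$, each of norm at most $\rho^2$. So \eqref{eq:psi}, applied to $a^2\cO$, gives
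\begin{equation}\label{eq:second2}
M'\le(\lambda\rho)^2\rho^{4(s-1)}=\lambda^2\rho^{2(2s-1)}.
\end{equation}
Raise \eqref{eq:first2} to the power $2s-1$ and \eqref{eq:second2} to the power $s-1$, and multiply. The powers of $\rho$ cancel, and since $\lambda\ge1$ we get
\[(M')^{3s-2}\le\Delta^{2s-1}\lambda^{-2s}\le\Delta^{2s-1}.\]
As $n=2s$, this is the required bound.
\end{proof}

It remains to prove Theorem \ref{thm:gaps}. We use the cover constructed in \cite[Section 2]{So}, keeping only the subspaces whose dimensions lie in $J$. The bound on the invariance dimension has to be obtained differently, because conjugate coordinates cannot be scaled separately.

\begin{proof}[Proof of Theorem \ref{thm:gaps} using Theorem \ref{thm:topo}]
Taking $E=\Q$ in \eqref{eq:cond} gives $\#J\le k-1$. In particular, we may assume that $k\ge2$.

If $x\in\fa$ and $\lambda_j(e^x\cO)<\lambda_{j+1}(e^x\cO)$, let $W_j(x)\subseteq K$ be the $\Q$-span of
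\[\{u\in\cO:\|e^xu\|\le\lambda_j(e^x\cO)\}.\]
It has dimension $j$. For $j\in J$ and a $j$-dimensional $\Q$-subspace $W\subseteq K$, let $U_W$ be the set of $x\in\fa$ for which $W_j(x)$ is defined and equals $W$. This set is open, since a small change of $x$ multiplies all norms by factors uniformly close to $1$. Suppose that the theorem fails. Then the family $\fU$ of nonempty sets $U_W$ covers $\fa\cong\R^{k-1}$. We check the two hypotheses of Theorem \ref{thm:topo}.

Let $\omega_W\in\bigwedge^j\CC^\Sigma$ be the wedge product of a $\Z$-basis of $W\cap\cO$. Denote its coordinates by $\omega_{W,S}$, where $S\subseteq\Sigma$ and $\#S=j$, and write $x(S):=\sum_{\sigma\in S}x_\sigma$. If $x\in U_W$, then the first $j$ minima of $e^x\cO$ are attained by linearly independent vectors of $e^x(W\cap\cO)$. Their wedge product is a nonzero integer multiple of the vector with coordinates $e^{x(S)}\omega_{W,S}$. By \eqref{eq:mink}, the product of these minima is at most $\Delta^{1/2}$. Expanding the determinants, we see that $U_W$ lies in the convex set
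\[P_W:=\{x\in\fa:e^{x(S)}|\omega_{W,S}|\le n!\,\Delta^{1/2}\text{ for all }S\}.\]
If $P_W$ meets a given compact set, then $\omega_W$ is bounded. This vector belongs to the discrete group $\bigwedge^j\cO$ and determines $W$, so there are only finitely many such $W$. This proves (1).

For (2), let $U_{W_1},\dots,U_{W_l}$ be distinct members of $\fU$ with a nonempty intersection $V$. The spaces $W_i$ have distinct dimensions, since a point $x$ determines $W_j(x)$. Consider
\[E:=\{\gamma\in K:\gamma W_i\subseteq W_i\text{ for }i=1,\dots,l\}.\]
This is a $\Q$-subalgebra of $K$, hence a subfield. Each $W_i$ is a vector space over $E$, so $[E:\Q]$ divides $\dim W_i$. By \eqref{eq:cond},
\begin{equation}\label{eq:length}
l\le k-k_E.
\end{equation}

Suppose that translation by $\xi\in\fa$ preserves $\conv V$, and take $x\in V$. Then $x+m\xi\in P_{W_i}$ for all $m\in\Z$, so $\xi(S)=0$ whenever $\omega_{W_i,S}\ne0$. Therefore, for every real $t$, multiplication by $e^{t\xi}$ fixes $\omega_{W_i}$ and preserves $W_i\otimes\CC$. Differentiating at $t=0$ gives
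\[\xi\cdot(W_i\otimes\CC)\subseteq W_i\otimes\CC,\qquad i=1,\dots,l.\]
These are the linear conditions that define $E$, and they have rational coefficients with respect to a $\Q$-basis of $K$. Their solution space in $K\otimes\CC$ is thus $E\otimes\CC$. It follows that $\xi_\sigma$ depends only on $\sigma|_E$. Since $\xi_{\bar\sigma}=\xi_\sigma$, it depends only on the place of $E$ defined by $\sigma$. Using $\sum_\sigma\xi_\sigma=0$ and \eqref{eq:length}, we conclude that
\[\invdim\conv V\le k_E-1\le(k-1)-l.\]
This proves (2).

By Theorem \ref{thm:topo}, some point lies in $k$ members of $\fU$. The corresponding subspaces have $k$ distinct dimensions, all in $J$. This contradicts $\#J\le k-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

\subsection{Sketch of proof}
We use a family of fields with explicit small units, in the spirit of Ankeny, Brauer, and Chowla \cite{ABC}. There are three steps.
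\begin{enumerate}
\item We perturb a polynomial with $r$ simple and $s$ double integer roots by $1/t$, so that each double root splits into a complex conjugate pair. This gives an order with $\Delta\asymp t^{2n-2-s}$.
\item We show that every box of volume a large multiple of $t^{k-1}$ contains a unit. By duality, $M(\cO)\gg\Delta/t^{k-1}\asymp t^{n-1}$.
\item We bound the index $[\cO_K:\cO]$ using squarefree values of a polynomial.
\end{enumerate}
In this section, implied constants depend only on $n$.

\subsection{The fields}
Let $e_i=1$ for $1\le i\le r$ and $e_i=2$ for $r<i\le k$. Put $c_i:=X^i-X$, where $X\ge2$ is an integer that depends only on $n$ and will be chosen in Section \ref{sec:max}. Thus $0=c_1<\dots<c_k$. For a positive integer $t\equiv2\pmod4$, define
\[Q(z):=\prod_{i=1}^k(z-c_i)^{e_i}\]
and
\[f_t(x):=x^n\big(1+tQ(1/x)\big)=x^n+t\prod_{i=2}^k(1-c_ix)^{e_i}.\]
The polynomial $f_t$ is monic of degree $n$. It is Eisenstein at every prime that divides $t$ exactly once, and in particular at $2$. Let $\gamma$ be a root, and put
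\[K:=\Q(\gamma),\qquad\cO:=\Z[\gamma],\qquad u:=1/\gamma.\]

Assume that $t$ is large. The conjugates of $u$ are the solutions of $Q(z)=-1/t$, and exactly $e_i$ of them are close to $c_i$. Near $c_i$ we have
\[Q(z)=q_i(z-c_i)^{e_i}\big(1+O(|z-c_i|)\big)\]
with a real constant $q_i\ne0$. If $e_i=1$, the solution near $c_i$ is real. If $e_i=2$, then $q_i>0$, because all simple roots of $Q$ lie to the left of $c_i$. The two solutions are then complex conjugates, equal to $c_i\pm\sqrt{-1}\,(q_it)^{-1/2}(1+o(1))$. So $K$ has signature $(r,s)$, and its places are represented by embeddings $\sigma_1,\dots,\sigma_k$ with
\begin{equation}\label{eq:roots}
|\sigma_iu-c_i|^{e_i}\asymp t^{-1},\qquad|\sigma_iu-c_j|\asymp1\quad(j\ne i).
\end{equation}

The reciprocal polynomials $f_t$ and $1+tQ$ have the same discriminant. The second has leading coefficient $t$. Among its pairs of roots, $s$ are at distance $\asymp t^{-1/2}$ and the others at distance $\asymp1$. Hence
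\begin{equation}\label{eq:disc}
\Delta\asymp t^{2n-2-s}.
\end{equation}

\subsection{Units}
For $2\le i\le k$ let
\[\eta_i:=1-c_i\gamma=\frac{u-c_i}{u}.\]
In the ring $\cO/\eta_i\cO$ we have both $c_i\gamma=1$ and $\gamma^n=0$. So this ring is zero, and $\eta_i$ is a unit of $\cO$.

\begin{lem}\label{lem:notCM}
For large $t$, the field $K$ is not CM.
\end{lem}
\begin{proof}
Suppose that it is. Then $r=0$, and complex conjugation is an automorphism of $K$ that commutes with all embeddings. Since $\gamma^n/t$ is a unit, $\zeta:=\bar\gamma/\gamma=u/\bar u$ is an algebraic integer. It is different from $1$, because $u$ is not real. The number $|\sigma_i(\zeta-1)|$ is at most $2$ for $i=1$, and is $O(t^{-1/2})$ for $i\ge2$ by \eqref{eq:roots}. As $k\ge2$, we get $0<N(\zeta-1)<1$, which is impossible.
\end{proof}

\begin{lem}\label{lem:units}
There is a constant $C=C(n)$ such that, for large $t$, every box $B(b)$ with $N(b)\ge(Ct)^{k-1}$ contains a unit of $\cO$.
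\end{lem}
\begin{proof}
For a unit $\varepsilon$ put $L(\varepsilon):=(e_i\log|\sigma_i\varepsilon|)_{2\le i\le k}\in\R^{k-1}$. By \eqref{eq:roots}, the matrix with columns $L(\eta_2),\dots,L(\eta_k)$ is $-(\log t)\,\mathrm{Id}+O(1)$. These columns therefore generate a lattice whose fundamental parallelepiped lies in an axis-parallel cube of side $\log(Ct)$, for a suitable $C$. Every closed cube of this kind contains a lattice point. Hence there is a unit $\varepsilon$ with
\[(Ct)^{-1}b_{\sigma_i}^{e_i}\le|\sigma_i\varepsilon|^{e_i}\le b_{\sigma_i}^{e_i},\qquad2\le i\le k.\]
Since $N(\varepsilon)=1$, we also have
\[|\sigma_1\varepsilon|^{e_1}\le(Ct)^{k-1}N(b)^{-1}b_{\sigma_1}^{e_1}\le b_{\sigma_1}^{e_1}.\qedhere\]
\end{proof}

\begin{prop}\label{prop:far}
For large $t$ we have $M(\cO)\gg t^{n-1}$.
\end{prop}
\begin{proof}
Let $\delta:=f_t'(\gamma)$, so that $N(\delta)=\Delta$ and the trace dual of $\cO$ is $\delta^{-1}\cO$. For $z\in\cO$, let $\varphi(z)$ be the coefficient of $1$ in the expansion of $z$ in the basis $1,\gamma,\dots,\gamma^{n-1}$. Since $t$ is even, the reduction of $\varphi$ modulo $2$ is a ring homomorphism. So $\varphi$ is odd on units. By duality there is $y\in\frac12\cO$ with
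\[\Tr(yz/\delta)=\tfrac12\varphi(z)\qquad\text{for all }z\in\cO.\]

Let $v\in\cO$ and put $w:=(y-v)/\delta$. Then $\Tr(w\varepsilon)\in\frac12+\Z$ for every unit $\varepsilon$ of $\cO$. In particular, $w\ne0$. Define $b_\sigma:=(4n|\sigma w|)^{-1}$. The box $B(b)$ contains no unit, since every $z\in B(b)$ satisfies $|\Tr(wz)|\le\frac14$. By Lemma \ref{lem:units},
\[\frac{\Delta}{(4n)^nN(y-v)}=N(b)<(Ct)^{k-1}.\]
Using \eqref{eq:disc} and $k=n-s$, we obtain $N(y-v)\gg t^{n-1}$, uniformly in $v$.
\end{proof}

\subsection{Maximal orders}\label{sec:max}
The $n-1$ zeros of $Q'$ are the $s$ double roots of $Q$ and one point $z_j$ in each interval $(c_j,c_{j+1})$. Computing the discriminant of $1+tQ$ from its critical values gives
\[\Delta=t^{n-1}|R(t)|,\qquad R(t):=n^n\prod_{j=1}^{k-1}\big(1+tQ(z_j)\big)\in\Z[t].\]
The number $|Q(z_j)|$ is the maximum of $|Q|$ on $[c_j,c_{j+1}]$. On this interval $|z-c_i|\le X^{\max(i,j+1)}$, and at its midpoint $|z-c_i|\ge\frac14X^{\max(i,j+1)}$. Therefore
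\[4^{-n}X^{d_j}\le|Q(z_j)|\le X^{d_j},\qquad d_j:=\sum_{i=1}^ke_i\max(i,j+1).\]
The integers $d_j$ are strictly increasing. We take $X:=4^n+1$. The values $Q(z_j)$ are then distinct, so $R$ has $k-1$ distinct nonzero roots.

We use the following facts about a polynomial $g\in\Z[m]$ with no repeated root and with no prime dividing all its values. If the irreducible factors of $g$ have degree at most $3$, then $g(m)$ is squarefree for infinitely many positive integers $m$; see Booker and Browning \cite{BB}. Under the $abc$ conjecture the same holds with no restriction on the degrees, by a theorem of Granville \cite{G}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $t$ run through large even squarefree integers. By Lemma \ref{lem:notCM}, Proposition \ref{prop:far}, and \eqref{eq:disc}, the field $K$ is not CM and $\cO$ satisfies the required inequality. Every prime factor of $t$ ramifies in $K$, so each field occurs for only finitely many $t$. This proves the first assertion.

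For the second, note that $R(2)\ne0$ because $f_2$ is irreducible. Put $t=2+4|R(2)|m$ and
\[g(m):=\frac t2\cdot\frac{R(t)}{R(2)}.\]
Both factors belong to $\Z[m]$. The polynomial $g$ has no repeated root, $g(0)=1$, and its irreducible factors have degree at most $k-1$. So if $k\le4$, or if the $abc$ conjecture holds, then $g(m)$ is squarefree for infinitely many $m>0$.

For such $m$ the number $t$ is squarefree, and $f_t$ is Eisenstein at all its prime factors. Hence the index $I:=[\cO_K:\cO]$ is prime to $t$, and so $I^2$ divides $R(t)$. As $R(t)/R(2)$ is squarefree, $I$ divides $R(2)$. For $y\in K$ and $v\in\cO_K$ we have $Iv\in\cO$ and $N(y/I-v)=I^{-n}N(y-Iv)$. Thus
\[M(\cO_K)\ge I^{-n}M(\cO)\gg\Delta^{\frac{n-1}{2n-2-s}},\]
and the absolute discriminant of $\cO_K$ is at most $\Delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:real}}

We choose a nearly smallest covering box and show that a shortest vector with respect to it is very small at the real places. Implied constants again depend only on $n$.

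Let $\beta$ be the infimum of $N(b)$ over all positive $b$ with $\cO+B(b)=K_\R$. Then $M(\cO)\le\beta$, and comparing volumes shows that $\beta>0$. Choose such a $b$ with $N(b)\le2\beta$, and write $b=\rho a^{-1}$ with $a\in A$ and $\rho>0$. Thus $\rho^n\asymp\beta$, and the lattice $\Lambda:=a\cO$ has covering radius at most $\rho$. Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be its successive minima. The last minimum is at most twice the covering radius (see \cite[\S13]{GL}), so $\lambda_n\le2\rho$. By Lemma \ref{lem:box},
\[\rho^n\ll\beta\ll\Psi(\lambda)\ll\lambda_{s+1}\rho^{n-1}.\]
Hence $\lambda_i\asymp\rho$ for all $i>s$, and \eqref{eq:mink} gives
\begin{equation}\label{eq:vol}
\lambda_1^s\rho^k\ll\Delta^{1/2}.
\end{equation}

\begin{lem}\label{lem:real}
If $v\in\Lambda$ satisfies $\|v\|=\lambda_1$, then $|v_\tau|\ll\lambda_1^2/\rho$ for every real embedding $\tau$.
\end{lem}
\begin{proof}
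Put $T:=\lambda_1/|v_\tau|\ge1$. Let $\Lambda'$ and $v'$ be obtained from $\Lambda$ and $v$ by multiplying the coordinate $\tau$ by $T$, and let $\lambda'$ be the sequence of minima of $\Lambda'$. No norm decreases, so $\lambda_i'\ge\lambda_i$ for all $i$. Moreover, $\|v'\|=\lambda_1=\lambda_1'$, and this norm is attained at $\tau$. By the two inequalities in Minkowski's second theorem, $\prod_i(\lambda_i'/\lambda_i)\ll T$. The exponents in $\Psi$ are at most $2$, and therefore
\[\Psi(\lambda')\ll T^2\Psi(\lambda)\ll T^2\rho^n.\]
If $\Lambda'+B(b')=K_\R$, then $N(b')\ge T\beta$ by the definition of $\beta$. The last assertion of Lemma \ref{lem:box} now gives
\[T\rho^n\ll\Psi(\lambda')\frac{\lambda_1'}{\lambda_{s+1}'}\ll T^2\rho^n\frac{\lambda_1}{\rho}.\]
So $T\gg\rho/\lambda_1$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
For $v$ as in Lemma \ref{lem:real},
\[1\le N(v)\ll(\lambda_1^2/\rho)^r\lambda_1^{2s},\]
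so that $\lambda_1\gg\rho^{r/(2k)}$. Substitute this in \eqref{eq:vol}. Since $2k^2+rs=n(2r+s)$, we obtain $\rho^{n(2r+s)/(2k)}\ll\Delta^{1/2}$. Therefore
\[M(\cO)\le\beta\ll\rho^n\ll\Delta^{\frac{r+s}{2r+s}}.\qedhere\]
\end{proof}

\end{document}
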